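\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\crit}{\mathcal{C}}
\newcommand{\tB}{\widetilde B}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Non-backtracking spectra]{On the non-backtracking spectrum of
irregular covering trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

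\begin{abstract}
We determine the finite graphs whose universal cover has a
two-dimensional non-backtracking spectrum: the only exceptions are the
regular and biregular graphs and their even subdivisions. For every other
graph the spectrum fills the inner side of the critical circle near all
but finitely many of its points, and we compute the density of the Brown
measure on the circle. It follows that in large covers of such a graph
which are locally trees, or which satisfy the Riemann hypothesis of Stark
and Terras, a vanishing proportion of the poles of the Ihara zeta function
lie on the critical line.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The poles of the Ihara zeta function of a regular graph are either real or
lie on a circle, which plays the part of the critical line. For irregular
graphs Stark and Terras \cite{ST,Terras} proposed a Riemann hypothesis
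with a critical circle of its own, but in their experiments the poles
spread over two-dimensional regions. The natural object behind these
pictures is an operator on the universal covering tree. We begin with the
terminology.

\begin{Definition}
Let $X$ be a finite connected graph, possibly with loops and multiple
edges, in which every vertex has degree at least $2$ and some vertex has
degree at least $3$. Let $V$ be its set of vertices and $E$ its set of
\emph{oriented} edges. An edge $e$ runs from $e^-$ to $e^+$ and has reverse
$\bar e\ne e$. We put $q_x=\deg x-1$, and write $e\to f$ if $e^+=f^-$ and
$f\neq\bar e$. The \emph{non-backtracking matrix} is
$$
(Bg)_e=\sum_{f:\,e\to f}g_f .
$$
It is irreducible, with Perron eigenvalue $\rho>1$ \cite{KS}. The same
formula defines an operator $\tB$ on the $\ell^2$-space of the oriented
edges of the universal cover $T$. The \emph{critical circle} is
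$\crit=\{\lambda:\abs\lambda=\sqrt\rho\}$.

We call $X$ \emph{exceptional} if $T$ is an \emph{even subdivision} of a
regular or biregular tree of degrees $q_1+1,q_2+1\ge3$, meaning that all
edges are replaced by paths of one and the same length $\ell\ge1$.
\end{Definition}

The zeta function of $X$ is $1/\det(1-zB)$ \cite{Hashimoto,Bass}, so its
poles are the reciprocals of the eigenvalues of $B$. The \emph{Riemann
hypothesis} says that no eigenvalue has modulus strictly between
$\sqrt\rho$ and $\rho$.

Angel, Friedman and Hoory \cite{AFH} showed that $\tB$ has spectral radius
$\sqrt\rho$. They gave an algebraic criterion for a given $\lambda$ to lie
in $\spec\tB$, and used it to confirm that the spectrum can have positive
area, their example being $K_4$ minus an edge. The criterion is applied to
one graph at a time, and to our knowledge it has remained open which graphs
have a two-dimensional spectrum. We prove that \emph{$\spec\tB$ has positive
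area if and only if $X$ is not exceptional}. For these graphs we also show
that, in the limit of large covers, the critical circle bounds the poles
but carries none of them.

We need the following standard facts \cite{Brown}. The group
$\Gamma=\pi_1(X)$ is free and acts on $T$. The operators on $\ell^2$ of the
vertices, or of the edges, which commute with $\Gamma$ have a trace $\Tr$,
the sum of the diagonal entries over one lift of each vertex or edge of
$X$. The Fuglede--Kadison determinant
$$
\Delta(Z)=\lim_{t\downarrow0}\exp\tfrac12\Tr\log(ZZ^*+t^2)
$$
is multiplicative. The \emph{Brown measure} $\mu$ of $\tB$ has mass
$\abs E$, is supported in $\spec\tB$, and is characterized by
\begin{equation}\label{eq:u}
u(\lambda):=\log\Delta(1-\tB/\lambda)
=\int\log\abs{1-\zeta/\lambda}\,d\mu(\zeta),\qquad\lambda\neq0 .
\end{equation}
Thus $\mu=\frac2\pi\,\partial_{\bar\lambda}\partial_\lambda u$ away from $0$.

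We compute $u$ by hermitization \cite{FZ}, which on a tree leads to the
cavity equations of Rogers and P\'erez Castillo \cite{RP}. Saade, Krzakala
and Zdeborov\'a \cite{SKZ} observed, non-rigorously, that for
non-backtracking matrices of random graphs these equations have a trivial
solution which becomes unstable at $\crit$. Their non-trivial solutions
underlie the recent bounds on spectral radii in \cite{McK,CZ}. For dense
matrices, an expansion at the edge giving a jump of the density was carried
out by Alt and Kr\"uger \cite{AK}. The new point here is that the
coefficient which governs the bifurcation at $\crit$ is a variance, and
that it vanishes identically only for exceptional graphs.

The plan is the following.

Section~\ref{sec:classical} recalls why the spectrum lies within $\crit$,
and why it is one-dimensional for exceptional graphs.

Section~\ref{sec:irregular} treats all other graphs and contains the main
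result, Theorem~\ref{thm:main}.

Section~\ref{sec:finite} draws the consequences for zeta functions of finite
covers.

Section~\ref{sec:examples} evaluates the density in two examples.

\section{The outer circle and the exceptional graphs}\label{sec:classical}

The results of this section are known. Let $A$ be the adjacency operator of
$T$ and $Q$ the multiplication by $q_x$. Throughout the paper
$$
z=1/\lambda,\qquad w=z^2,\qquad c=1-w,\qquad M=(1-zA+wQ)/c .
$$
The first lemma is the formula of Ihara and Bass \cite{Bass} on the tree.

\begin{Lemma}\label{lem:bass}
Let $w\ne1$. Then $1-z\tB$ is invertible if and only if $M$ is, and
$\Delta(1-z\tB)=\abs c^{\abs E/2}\Delta(M)$.
\end{Lemma}

\begin{proof}
Put $(Lg)_x=\sum_{f^-=x}g_f$, $(R\varphi)_e=\varphi_{e^+}$ and
$(Jg)_e=g_{\bar e}$. Then $\tB=RL-J$, $LR=A$ and $LJR=Q+1$. With
$Z=z(1+zJ)^{-1}R=z(1-zJ)R/c$ we get
$$
1-z\tB=(1+zJ)(1-ZL),\qquad 1-LZ=M .
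$$
The two triangular factorizations of
$\bigl(\begin{smallmatrix}1&Z\\L&1\end{smallmatrix}\bigr)$ show that $1-ZL$
and $1-LZ$ have the same determinant and are invertible together. The
eigenspaces of $J$ for $\pm1$ both have trace $\abs E/2$.
\end{proof}

The bound in the next proposition is from \cite{AFH}. We prove it by
Lehner's method for free sums \cite{Lehner}: the $L^2$-norms of the terms of
the resolvent series are explicit, and Haagerup's inequality turns them
into operator norms.

\begin{Proposition}\label{prop:outside}
If $\abs\lambda>\sqrt\rho$, then $\lambda\notin\spec\tB$ and $u(\lambda)=0$.
\end{Proposition}

\begin{proof}
Choose a spanning tree of $X$ and the corresponding basis of $\Gamma$. Then
$\tB^k$ is an $E\times E$ matrix of convolution operators supported on words
of length at most $k$. The sum of the squares of their $\ell^2$-norms is the
number of non-backtracking paths $e_0\to\dots\to e_k$ in $X$, which is
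$O(\rho^k)$. By \cite{Haagerup}, a convolution operator with such a support
has norm at most $(k+1)^{3/2}$ times its $\ell^2$-norm. Hence
$\norm{\tB^k}=O(k^{3/2}\rho^{k/2})$. Since $T$ has no cycles,
$u(\lambda)=-\Re\sum_{k\geq1}z^k\Tr(\tB^k)/k=0$.
\end{proof}

\begin{Proposition}\label{prop:exceptional}
If $X$ is exceptional, then
$\spec\tB\subseteq\crit\cup\{\lambda:\lambda^{2\ell}\in\R\}$.
\end{Proposition}

\begin{proof}
We have $\rho^{2\ell}=q_1q_2$. The operator $\tB^\ell$ is the direct sum of
$\ell$ copies of the non-backtracking operator of the unsubdivided tree, so
we may assume $\ell=1$. Let $\lambda\in\spec\tB$ with $\lambda^2\notin\R$.
The function $D=\lambda^2+Q$ is constant on each side of the bipartition.
Let $D'$ be obtained by exchanging its two values. Then $D-\lambda A$ and
$D'+\lambda A$ commute, and their product is
$(\lambda^2+q_1)(\lambda^2+q_2)-\lambda^2A^2$. By Lemma~\ref{lem:bass} it is
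not invertible. As $A$ is self-adjoint, $\lambda^2+q_1q_2\lambda^{-2}$ is
real, which forces $\abs\lambda^4=q_1q_2$.
\end{proof}

\section{The irregular case}\label{sec:irregular}

For a general graph there is no reduction to a self-adjoint operator, and
inside $\crit$ the resolvent series diverges. We regularize the determinant
instead. For $t>0$ and $w\neq0,1$ put
$$
u_t=\tfrac12\abs E\log\abs c+\tfrac12\Tr\log(MM^*+t^2).
$$
By Lemma~\ref{lem:bass}, $u_t$ decreases to $u$ as $t\downarrow0$.

\subsection{The regularized resolvent}

Let $\HH=\C\times(0,\infty)$. Its points are added as vectors, and
$a\in\C$ is added as $(a,0)$. For $p=(\xi,v)\in\HH$ and $a\in\C\setminus\{0\}$
put
$$
\abs p^2=\abs\xi^2+v^2,\qquad \iota(p)=(\bar\xi,v)/\abs p^2,\qquad
a\circ p=(a\xi,\abs a v).
$$
The maps $\iota$, $p\mapsto a\circ p$ and $p\mapsto p+a$ are the Poincar\'e
extensions of $1/\xi$, $a\xi$ and $\xi+a$ to hyperbolic space. Such
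extensions respect composition and preserve
$k(p,p')=\abs{p-p'}^2/(vv')$. The extension of $\xi\mapsto w\xi/(1-c\xi)$ is
\begin{equation}\label{eq:Phi}
\Phi(p)=\frac{\bigl(w(\xi-\bar c\abs p^2),\ \abs w v\bigr)}
{1-2\Re(c\xi)+\abs c^2\abs p^2}.
\end{equation}

For $x\in V$ let $G_x$ and $Y_x$ be the diagonal entries of
$M^*(MM^*+t^2)^{-1}$ and $t(MM^*+t^2)^{-1}$ at a lift of $x$.

\begin{Lemma}\label{lem:cavity}
For $t>0$ the system
\begin{equation}\label{eq:cavity}
p_e=\Phi\Bigl((0,t)+\sum_{f:\,e\to f}p_f\Bigr),\qquad e\in E,
\end{equation}
has exactly one solution in $\HH^E$. With $S_x=(0,t)+\sum_{f^-=x}p_f$,
\begin{equation}\label{eq:GY}
(G_x,Y_x)=\iota\bigl((-1)\circ S_x+1\bigr).
\end{equation}
\end{Lemma}

\begin{proof}
The diagonal entries of $M$ are $m_x=(1+wq_x)/c$, and its entries on edges
are $-h$, where $h=z/c$. Write
$[\xi,v]=\bigl(\begin{smallmatrix}v&\xi\\-\bar\xi&v\end{smallmatrix}\bigr)$.
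The operator
$K=\bigl(\begin{smallmatrix}t&M\\-M^*&t\end{smallmatrix}\bigr)$ has the
$2\times2$ blocks $[m_x,t]$ at vertices and $[-h,0]$ on edges. Its inverse is
$$
\begin{pmatrix}
t(MM^*+t^2)^{-1}&-M(M^*M+t^2)^{-1}\\
M^*(MM^*+t^2)^{-1}&t(M^*M+t^2)^{-1}
\end{pmatrix}.
$$
Since $M$ is symmetric, $M^*M$ is the complex conjugate of $MM^*$. So the
diagonal block of $K^{-1}$ at $x$ is $[-\bar G_x,Y_x]$, whose inverse is
$[\iota(G_x,Y_x)]$.

The same applies to the compression of $M$ to the half-tree beyond a lift
of $e$. Let $r_e\in\HH$ be the analogue of $(G_x,Y_x)$ at its root, which
lies over $x=e^+$. Direct multiplication gives
$-[h,0][-\bar g,y][h,0]=[(-h^2)\circ(g,y)]$. The Schur complement formula at
the root therefore reads
$$
\iota(r_e)=(m_x,t)+\sum_{f:\,e\to f}(-h^2)\circ r_f .
$$
Put $p_e=h^2\circ r_e-w/c$ and $S_e=(0,t)+\sum_{e\to f}p_f$. As
$m_x-q_xw/c=1/c$, we get $\iota(r_e)=(-1)\circ S_e+1/c$. This is
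\eqref{eq:cavity}, because
$$
\frac{h^2}{1/c-\xi}-\frac wc=\frac{w\xi}{1-c\xi}.
$$
On the whole tree there are $q_x+1$ terms and $m_x-(q_x+1)w/c=1$, which
gives \eqref{eq:GY}.

Uniqueness follows from hyperbolic contraction, as in \cite{FHS}. Let
$p,p'$ be two solutions with heights $v_f,v_f'$, and let
$k_0=\max_ek(p_e,p_e')$ be attained at $e$. If $k_0>0$, the triangle and
Cauchy--Schwarz inequalities give the contradiction
$$
k_0=k(S_e,S_e')\le
k_0\,\frac{\bigl(\sum_{e\to f}\sqrt{v_fv_f'}\bigr)^2}
{\bigl(t+\sum_{e\to f}v_f\bigr)\bigl(t+\sum_{e\to f}v_f'\bigr)}<k_0 .
\qedhere
$$
\end{proof}

\begin{Lemma}\label{lem:derivative}
We have
$$
-2\lambda\,\partial_\lambda u_t
=\frac1c\sum_{x\in V}\bigl((wq_x-1)(G_x-1)-(1+w)\,tY_x\bigr).
$$
\end{Lemma}

\begin{proof}
The operator $M$ is holomorphic in $z$, with
$z\,\partial_zM=\bigl((1+w)M+wQ-1\bigr)/c$. Hence
\begin{align*}
z\,\partial_z\Tr\log(MM^*+t^2)
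&=\Tr\bigl(z\,\partial_zM\cdot M^*(MM^*+t^2)^{-1}\bigr)\\
&=\frac1c\sum_x\bigl((1+w)(1-tY_x)+(wq_x-1)G_x\bigr).
\end{align*}
Add $z\,\partial_z\bigl(\abs E\log\abs c\bigr)=-\sum_xw(q_x+1)/c$ and use
$z\,\partial_z=-\lambda\,\partial_\lambda$.
\end{proof}

\subsection{The edge of the spectrum}

Let $\psi>0$ satisfy $B\psi=\rho\psi$. Reversing edges shows that
$e\mapsto\psi_{\bar e}$ is a left Perron vector. We normalize so that
$\sum_e\psi_e\psi_{\bar e}=1$. The Markov chain
$$
P(e,f)=\frac{\psi_f}{\rho\,\psi_e}\qquad(e\to f)
$$
is the non-backtracking walk of maximal entropy, and
$\pi_e=\psi_e\psi_{\bar e}$ is its stationary distribution.

\begin{Definition}\label{def:variance}
For $\lambda\in\crit$ put $\omega=\rho/\lambda^2$, so that $\abs\omega=1$.
If $1-\omega P$ is invertible, let
$$
s=(1-\rho\omega)(1-\omega P)^{-1}\psi,\qquad
\sigma^2(\lambda)=\sum_{e\to f}\pi_eP(e,f)\,\abs{s_f-(Ps)_e}^2 .
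$$
We call $\lambda$ \emph{ordinary} if $1-\omega P$ is invertible and
$\sigma^2(\lambda)>0$.
\end{Definition}

\begin{Theorem}\label{thm:main}
Suppose that $X$ is not exceptional. Then all but finitely many points of
$\crit$ are ordinary. Every ordinary point is the centre of an open disc $U$
such that
$$
\spec\tB\cap U=\{\lambda\in U:\abs\lambda\le\sqrt\rho\}.
$$
On $U$ the measure $\mu$ is absolutely continuous. Its density is $0$
outside $\crit$, and inside $\crit$ it is the restriction of a positive real
analytic function $d$ on $U$ with
\begin{equation}\label{eq:density}
d(\lambda)=\frac1{\pi\,\sigma^2(\lambda)}\qquad(\lambda\in\crit\cap U).
\end{equation}
\end{Theorem}

\begin{Corollary}\label{cor:dichotomy}
The spectrum of $\tB$ has area zero if $X$ is exceptional. Otherwise it has
interior points, it contains $\crit$, and $\mu(\crit)=0$.
\end{Corollary}

\begin{proof}
By Proposition~\ref{prop:exceptional} and Theorem~\ref{thm:main}, we only
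have to exclude atoms at the finitely many points of $\crit$ that are not
ordinary. An atom would make $u=-\infty$. But $u$ is upper semicontinuous
and vanishes outside $\crit$, so $u\ge0$ on $\crit$.
\end{proof}

The first assertion of the theorem is a rigidity statement, which we prove
separately.

\begin{Proposition}\label{prop:rigidity}
If $\sigma^2$ has infinitely many zeros on $\crit$, then $X$ is exceptional.
\end{Proposition}

\begin{proof}
Let $y=(1-\omega P)^{-1}\psi$. As $\rho\omega\ne1$, at a zero of $\sigma^2$
we have $y_f=(Py)_e$ whenever $e\to f$. Both sides are rational in $\omega$,
so they agree identically. Their Taylor coefficients at $0$ give
$$
(P^k\psi)_f=(P^{k+1}\psi)_e\qquad(e\to f,\ k\ge0).
$$
Along any path $e_0\to e_1\to\cdots$ we therefore have
$\psi_{e_k}=(P^k\psi)_{e_0}$. Now $B\psi=\rho\psi$ yields
$$
q_{e_k^+}=\rho\,(P^k\psi)_{e_0}/(P^{k+1}\psi)_{e_0}.
$$
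So the sequence of degrees along a non-backtracking path is determined by
its first edge.

Call a vertex of degree at least $3$ a branch vertex. Any two edges leaving
a branch vertex $x$ follow a common edge, namely the reverse of a third one.
Hence in all directions from $x$ the next branch vertex is at the same
distance $\ell(x)$ and has the same degree. Going back along such a path
shows that $\ell$ takes the same value at both ends, so $\ell$ is constant
by connectedness. Thus $T$ is an even subdivision of a tree in which all
neighbours of any vertex have equal degrees. Such a tree is regular or
biregular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The matrix $1-\omega P$ is invertible for all but finitely many $\omega$, so
Proposition~\ref{prop:rigidity} gives the first assertion. Fix an ordinary
point $\lambda_0$.

\smallskip
\emph{Step 1: rescaling.} We look for the solution of \eqref{eq:cavity} in
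the form
\begin{equation}\label{eq:ansatz}
p_e=(b\gamma_e,\sqrt b\,\eta_e),\qquad t=\sqrt b\,\tau,
\end{equation}
with $\gamma\in\C^E$, $\eta\in\R^E$ and $b,\tau\in\R$. Put
\begin{gather*}
\alpha_e=(B\gamma)_e,\qquad \beta_e=(B\eta)_e+\tau,\\
\kappa_e=b\abs{\alpha_e}^2+\beta_e^2,\qquad
n_e=\abs c^2\kappa_e-2\Re(c\alpha_e),
\end{gather*}
and consider the real analytic system
\begin{subequations}\label{eq:system}
\begin{align}
(1+bn_e)\,\gamma_e&=w(\alpha_e-\bar c\kappa_e),\label{eq:sysa}\\
(1+bn_e)\,\eta_e&=\abs w\beta_e,\label{eq:sysb}\\
\textstyle\sum_e\psi_{\bar e}\eta_e&=1 .\label{eq:sysc}
\end{align}
\end{subequations}
The unknowns are $(\gamma,\eta,b)$ and the parameters are $(\lambda,\tau)$.
By \eqref{eq:Phi}, a solution with $b$, $\tau$ and all $\eta_e$ positive
gives a solution \eqref{eq:ansatz} of \eqref{eq:cavity} in $\HH^E$.

\smallskip
\emph{Step 2: the solution on the circle.} Let $\lambda\in\crit$ be ordinary
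and $\tau=0$. Then $\abs w=1/\rho$ and $\omega=\rho w$, so
$1-\rho\omega=-\rho\omega\bar c$. The definition of $s$ can be written as
\begin{equation}\label{eq:s}
s=\omega\,(Ps-\bar c\rho\psi).
\end{equation}
It follows that
\begin{equation}\label{eq:base}
b=0,\qquad\eta=\psi,\qquad\gamma_e=\psi_es_e
\end{equation}
solves \eqref{eq:system}, with $\alpha_e=\rho\psi_e(Ps)_e$ and
$\kappa_e=\rho^2\psi_e^2$. Taking absolute values in \eqref{eq:s} gives
$\abs{s_e}^2=\abs{(Ps)_e}^2+n_e$. Since $\pi$ is stationary,
\begin{equation}\label{eq:key}
\sum_e\pi_en_e
=\sum_e\pi_e\bigl((P\abs s^2)_e-\abs{(Ps)_e}^2\bigr)=\sigma^2(\lambda).
\end{equation}

\smallskip
\emph{Step 3: continuation.} Let $(\dot\gamma,\dot\eta,\dot b)$ lie in the
kernel of the linearization of \eqref{eq:system} at \eqref{eq:base}, for
$\lambda=\lambda_0$. From \eqref{eq:sysb},
$$
\dot b\,n_e\psi_e+\dot\eta_e-\rho^{-1}(B\dot\eta)_e=0 .
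$$
Multiplying by $\psi_{\bar e}$ and summing gives
$\dot b\,\sigma^2(\lambda_0)=0$, so $\dot b=0$. Then $\dot\eta$ is a multiple
of $\psi$, and it vanishes by \eqref{eq:sysc}. Now \eqref{eq:sysa} gives
$\dot\gamma=wB\dot\gamma$. As $wB$ is similar to $\omega P$, also
$\dot\gamma=0$.

By the implicit function theorem, \eqref{eq:system} has a locally unique
real analytic solution for $(\lambda,\tau)$ in a neighbourhood of
$\overline U\times[-\tau_1,\tau_1]$, where $U$ is a small disc around
$\lambda_0$ and $\tau_1>0$ is small. For $\lambda\in\crit\cap U$ and $\tau=0$
it equals \eqref{eq:base}. We may assume that all $\eta_e$ and the function
$\Theta=\sum_e\psi_{\bar e}\eta_en_e$ are positive, the latter by
\eqref{eq:key}. Multiplying \eqref{eq:sysb} by $\psi_{\bar e}$ and summing,
we get
\begin{equation}\label{eq:b}
b(\lambda,\tau)=\frac{\rho-\abs\lambda^2+\tau\sum_e\psi_e}
{\abs\lambda^2\,\Theta(\lambda,\tau)} .
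\end{equation}

\smallskip
\emph{Step 4: the limit $t\downarrow0$.} Put
$\tau_0(\lambda)=(\abs\lambda^2-\rho)_+/\sum_e\psi_e$, and shrink $U$ so that
$\tau_0<\tau_1/2$ on it. By \eqref{eq:b}, the function $\tau\sqrt b$ is
continuous on $[\tau_0,\tau_1]$, vanishes at $\tau_0$, and is at least a
fixed positive constant times $(\tau-\tau_0)^{3/2}$. So for all small $t>0$
there is $\tau\in(\tau_0,\tau_1)$ with $\tau\sqrt b=t$, and
$\tau\to\tau_0$ uniformly on $U$ as $t\downarrow0$. By the uniqueness in
Lemma~\ref{lem:cavity}, formula \eqref{eq:GY} holds for the corresponding
solution \eqref{eq:ansatz}.

Write $\gamma_x=\sum_{f^-=x}\gamma_f$ and $\eta_x=\tau+\sum_{f^-=x}\eta_f$.
Then \eqref{eq:GY} shows that $Y_x$ is bounded and that
$$
G_x-1=b\,g_x,\qquad
g_x=\frac{\gamma_x-b\abs{\gamma_x}^2-\eta_x^2}{\abs{1-b\gamma_x}^2+b\eta_x^2}.
$$
The function $g_x$ is real analytic in $(\lambda,\tau)$ if $U$ and $\tau_1$
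were chosen small enough. Put
$$
b_0(\lambda)=b(\lambda,0),\qquad
F(\lambda)=\frac1c\sum_x(wq_x-1)\,g_x(\lambda,0).
$$
Inside $\crit$ we have $\tau_0=0$ and $b_0>0$. Elsewhere
$b(\lambda,\tau_0)=0$ and $b_0\le0$. By Lemma~\ref{lem:derivative},
$-2\lambda\,\partial_\lambda u_t$ converges to $(b_0)_+F$ uniformly on $U$.
The functions $u_t$ are real and converge to $u$, which is finite outside
$\crit$. Hence $u$ is $C^1$ on $U$, and
\begin{equation}\label{eq:gradient}
-2\lambda\,\partial_\lambda u=(b_0)_+F .
\end{equation}

\smallskip
\emph{Step 5: $F=\rho$ on $\crit\cap U$.} Here $g_x=\gamma_x-\eta_x^2$ with
$\eta_x=\sum_{f^-=x}\psi_f$. Put $a=\sum_e\psi_e^2$. Equation
\eqref{eq:sysa} reads $\gamma_e=w(B\gamma)_e+(1-\rho\omega)\psi_e^2$, and
summing over $e$ gives
$$
\sum_x(1-wq_x)\gamma_x=(1-\rho\omega)a .
$$
On the other hand $\eta_{e^+}=\rho\psi_e+\psi_{\bar e}$, so that
$$
\sum_x\eta_x^2=\sum_e\psi_{\bar e}\,\eta_{e^+}=\rho+a,\qquad
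\sum_xq_x\eta_x^2=\sum_e\rho\psi_e\,\eta_{e^+}=\rho^2a+\rho .
$$
Thus $\sum_x(1-wq_x)\eta_x^2=(1-\rho\omega)a+\rho c$. Subtracting gives
$cF=\rho c$.

\smallskip
\emph{Step 6: the density.} The right hand side of \eqref{eq:gradient} is
Lipschitz. So $\mu=\frac2\pi\partial_{\bar\lambda}\partial_\lambda u$ is
absolutely continuous on $U$. Its density is $0$ outside $\crit$, and inside
it is the real analytic function
$$
d=-\frac1{\pi\lambda}\,\partial_{\bar\lambda}(b_0F).
$$
On $\crit$ we have $b_0=0$ and $F=\rho$, while \eqref{eq:b} and
\eqref{eq:key} give $\partial_{\bar\lambda}b_0=-1/(\bar\lambda\sigma^2)$.
This proves \eqref{eq:density}. After shrinking $U$, the function $d$ is
positive. Since $\mu$ is supported in $\spec\tB$, the description of the
spectrum follows with Proposition~\ref{prop:outside}.
\end{proof}

\section{Case of finite covers}\label{sec:finite}

Let $X_n$ be covers of $X$ with $N_n$ sheets and non-backtracking matrices
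$B_n$. They all have the Perron eigenvalue $\rho$, because $\psi$ lifts.
Eigenvalues are counted with algebraic multiplicity. We say that $X_n$
\emph{converges to $T$} if, for every radius, the proportion of vertices
whose ball of that radius is a tree tends to $1$. This holds, for instance,
if the girth tends to infinity.

If $X$ is exceptional, the computation in
Proposition~\ref{prop:exceptional} applies to $X_n$ as well. Every adjacency
eigenvalue $\theta$ of the unsubdivided graph with
$\abs{\theta^2-q_1-q_2}<2\sqrt{q_1q_2}$ produces eigenvalues on $\crit$
\cite{Hashimoto}, and in the limit these form a positive proportion. For all
other graphs the opposite happens.

\begin{Theorem}\label{thm:finite}
Suppose that $X$ is not exceptional and that $X_n$ converges to $T$. Let
$\nu_n(r)$ be the number of eigenvalues of $B_n$ of modulus at least $r$. Then
$$
\lim_{\eps\downarrow0}\ \limsup_{n\to\infty}\
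\frac{\nu_n(e^{-\eps}\sqrt\rho)}{N_n}=0 .
$$
\end{Theorem}

\begin{proof}
Fix $\lambda\ne0$ and put $Z_n=1-B_n/\lambda$. For $t>0$,
$$
\frac1{N_n}\log\abs{\det Z_n}\le\frac1{2N_n}\tr\log(Z_nZ_n^*+t^2).
$$
The matrices $Z_nZ_n^*$ are uniformly bounded, and their normalized moments
converge to those on the tree. By polynomial approximation the right hand
side converges to its counterpart on $T$. Letting $t\downarrow0$ gives
$\limsup N_n^{-1}\log\abs{\det Z_n}\le u(\lambda)$.

Average this over the circle of radius $r=e^{-2\eps}\sqrt\rho$, on which the
left hand sides are uniformly bounded above. By Fatou's lemma, Jensen's
formula and \eqref{eq:u},
$$
\limsup_n\frac1{N_n}\sum_{\zeta\in\spec B_n}\log_+\frac{\abs\zeta}r
\le\int\log_+\frac{\abs\zeta}r\,d\mu(\zeta)
\le2\eps\,\mu\{\abs\zeta>r\}.
$$
Every eigenvalue of modulus at least $e^{-\eps}\sqrt\rho$ contributes at
least $\eps$ to the sum. The upper limit in the theorem is thus at most
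$2\mu\{\abs\zeta>r\}$. This tends to $2\mu(\crit)$, which is $0$ by
Corollary~\ref{cor:dichotomy}.
\end{proof}

In particular the functional equation of the regular case, which pairs
$\lambda$ with $\rho/\lambda$, can account for only $o(N_n)$ of the
eigenvalues: one member of each pair has modulus at least $\sqrt\rho$.

Under the Riemann hypothesis no assumption on short cycles is needed. We use
the following special case of a theorem of Gekhtman and Levit. Fix a vertex
$o$ of $T$.

\begin{Proposition}[{\cite[Theorem~1.1]{GL}}]\label{prop:GL}
Let $H$ be a random subgroup of $\Gamma$ whose law is invariant under
conjugation and which is almost surely infinite. Then the exponent of
convergence of $\sum_{g\in H}e^{-\delta\operatorname{dist}(o,go)}$ is almost
surely greater than $\frac12\log\rho$.
\end{Proposition}

\begin{Corollary}\label{cor:RH}
Suppose that $X$ is not exceptional. Let $X_n$ be covers such that, for every
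$\eps>0$, only $o(N_n)$ eigenvalues of $B_n$ have modulus greater than
$\sqrt\rho+\eps$. Then the conclusion of Theorem~\ref{thm:finite} holds. In
particular, if the $X_n$ are connected, $N_n\to\infty$, and the $X_n$ satisfy
the Riemann hypothesis, then the proportion of the poles of their zeta
functions on the critical line $\abs z=\rho^{-1/2}$ tends to $0$.
\end{Corollary}

\begin{proof}
We show that $X_n$ converges to $T$. The hypothesis gives
$\limsup_n N_n^{-1}\tr B_n^m\le\abs E\rho^{m/2}$ for every $m$. A closed
non-backtracking walk of length $k$ consists of a tail of some length
$j<k/2$, a cyclically non-backtracking walk of length $k-2j$, and the
reversed tail. The number of such walks in $X_n$ is therefore at most
$C\sum_j\rho^j\tr B_n^{k-2j}$, with $C$ depending only on $X$.

Let $H_n\le\Gamma$ be the stabilizer of a uniformly chosen point in the fibre
of $X_n$ over the image of $o$. Its law is invariant under conjugation. Let
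$H$ be a limit in law along a subsequence. By the count above, the expected
number of $g\in H$ with $\operatorname{dist}(o,go)=k$ is $O(k\rho^{k/2})$. So
the series in Proposition~\ref{prop:GL} converges almost surely for all
$\delta>\frac12\log\rho$. Non-trivial subgroups of $\Gamma$ are infinite. If
$H\ne1$ had positive probability, conditioning on this event would contradict
the proposition. Hence $H=1$ almost surely, which means that $X_n$ converges
to $T$.

Under the Riemann hypothesis the only eigenvalues outside $\crit$ have
modulus $\rho$. By the Perron--Frobenius theorem their number is the period
of $B_n$. This is at most the girth of $X_n$, which is $O(\log N_n)$ because
$T$ grows exponentially.
\end{proof}

These statements do not need the eigenvalue distributions of $B_n$ to
converge to $\mu$, and we do not prove that they do. Nor do we decide which
graphs have infinitely many covers satisfying the Riemann hypothesis exactly.

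\section{Examples}\label{sec:examples}

Formula \eqref{eq:density} requires only linear algebra on $X$. In both
examples $X$ has cycles of lengths $3$ and $4$, so $P$ is aperiodic and
$1-\omega P$ is invertible unless $\lambda=\pm\sqrt\rho$. As before we write
$y=(1-\omega P)^{-1}\psi$.

\begin{Example}[$K_4$ minus an edge]
This is the graph studied in \cite{AFH}. Say that an oriented edge has type
$0$, $1$ or $2$ if the degrees of its ends are $(3,3)$, $(3,2)$ or $(2,3)$.
Then $\rho^3=\rho+2$ and
$$
\psi_0=2\psi_1/\rho,\qquad\psi_2=\rho\psi_1,\qquad
\psi_1^2=\frac{\rho^2}{8(\rho+3)} .
$$
Only the four edges of type $2$ contribute to $\sigma^2$. They are followed
by type $0$ with probability $2/\rho^3$ and by type $1$ with probability
$1/\rho^2$. Solving for $y$ gives
$$
y_0-y_1=\frac{\psi_0-\psi_1+\omega(\psi_0-\psi_2)}{1+\omega+2\omega^2/\rho^3},
$$
and hence
$$
\sigma^2=\frac{\abs{1-\rho\omega}^2\,\abs{2-\rho+(2-\rho^2)\omega}^2}
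{8\rho^2(\rho+3)^2\,\abs{1+\omega+2\omega^2/\rho^3}^2}.
$$
As $\rho\approx1.5214$, the numerator has no zero on the unit circle. Every
non-real point of $\crit$ is ordinary.
\end{Example}

\begin{Example}[Wheels]
Join a new vertex to each vertex of a cycle of length $m\ge3$. Then
$\rho^3-\rho^2=2(m-1)$. On rim edges, inward spokes and outward spokes, the
values of $\psi$ are in the ratio $1:(\rho-1):2/\rho$. Only the rim edges
contribute to $\sigma^2$, and the same computation gives
$$
\sigma^2=\frac{(\rho-1)(\rho-2)^2\,\abs{1-\rho\omega}^4}
{2m(3\rho-2)^2\,\abs{\rho+(\rho-1)\omega(1+\omega)}^2}.
$$
For $m=3$ the wheel is the regular graph $K_4$, with $\rho=2$, and $\sigma^2$
vanishes identically. For $m\geq4$ every non-real point of $\crit$ is
ordinary.
\end{Example}

The exceptional graphs also appear in the work of Eisner and Hoory
\cite{EH}, who characterize the graphs on which the simple non-backtracking
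walk has maximal entropy. Their class is strictly larger. By
Corollary~\ref{cor:dichotomy}, all of its additional members have a
two-dimensional spectrum.

\end{document}
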